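\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{\textbf{Viscous flow through a random sieve:\\ homogenization and its breakdown}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study steady incompressible flow in dimension $N$, at prescribed flux, through a no-slip wall with many random holes. For Stokes flow and small Poisson holes with independent radii, almost sure homogenization holds if and only if the radii have a finite $N$-th moment. For heavier, regularly varying tails the limit flow is driven by random point sources with Poisson--Dirichlet strengths. For holes of the size of their spacing we obtain the effective law for every stationary ergodic perforation of finite permeability. We extend it to the three-dimensional Navier--Stokes equations with arbitrarily large data under a second moment condition on the local permeability.
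\end{abstract}

\section{Introduction}

This article is concerned with the limit $\eps \to 0$ in the boundary value problems
\begin{equation} \label{eq:stokes}
\begin{cases}
-\Delta u_\eps + \nabla p_\eps = f, \quad \dv u_\eps = 0 & \text{in } U^+ \cup U^- \cup T_\eps, \\
u_\eps = g & \text{on } \partial U, \\
u_\eps = 0 & \text{on } U^0 \setminus T_\eps,
\end{cases}
\end{equation}
and in their Navier--Stokes counterparts. A bounded domain $U \subset \R^N$ is cut by the hyperplane $\{x_N = 0\}$ into the parts $U^\pm$ and the cross-section $U^0$. The cross-section is a wall, except for a random set $T_\eps$ of holes at typical distance $\eps$, which are cut in a window $W \Subset U^0$. The datum $g$ drives a flux $F \neq 0$ from $U^-$ to $U^+$. We ask how this flux is distributed over the window, and what pressure drop $[p_\eps]$ is needed to sustain it.

Problem \eqref{eq:stokes} is the hydrodynamic problem for which the scalar Neumann sieve \cite{SP, D, M, P} serves as a simplified model. The model is understood in the random case. Building on the work of Giunti, H\"ofer and Vel\'azquez \cite{GHV}, Ba\c{s}tu\u{g} \cite{B1} proved that it homogenizes when the holes have radii $\eps^{(N-1)/(N-2)}\rho_j$ and come from a stationary marked point process with $\E\rho^{N-2} < \infty$; see \cite{B2} for thin domains. We solve the corresponding problem for the flow itself, and the answer is different.

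Let the centers form a Poisson process, and let the radii be $r_j = \eps^a\rho_j$ with $a > 1$ and independent, identically distributed $\rho_j$. We assume only a condition which makes the largest hole shrink. In the scaling of \cite{B1} it reads $\E\rho^{N-2} < \infty$. Theorem \ref{thm:small} shows that almost surely, to leading order, the $j$-th hole carries the fraction $r_j^N/\sum_i r_i^N$ of the flux. This leads to a dichotomy.
\begin{itemize}
\item If $\E\rho^N < \infty$, the fluid crosses the window with the constant velocity $Fe_N/|W|$ in the limit, and the pressure drop obeys a deterministic law of Darcy type.
\item If $\E\rho^N = \infty$, then almost surely $u_\eps$ does not converge. Along subsequences the whole flux passes through a single point, and every point of the window occurs. If the tail of $\rho$ is regularly varying with exponent $\alpha < N$, then $u_\eps$ converges in law to a flow driven by random point sources.
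\end{itemize}
In particular, for tail exponents $N - 2 < \alpha < N$ the Neumann model homogenizes, while the fluid, on the same sieve, does not.

We also treat holes of size $\eps$. Here $T_\eps = \eps\cT \cap W$, where $\cT$ is any stationary ergodic open set; its components may be unbounded. Theorem \ref{thm:stationary} gives
\[
\eps [p_\eps] \to \frac{4F}{\kappa |W|},
\]
where $\kappa \in (0, \infty]$ is the mean exit time of the Cauchy process from $\cT$. The flow homogenizes whenever $\kappa < \infty$. For a Boolean model of any intensity this is again equivalent to $\E\rho^N < \infty$. Theorem \ref{thm:NS} extends the result to all weak solutions of the Navier--Stokes equations in $\R^3$, without any smallness of the data. For the Boolean model its hypothesis is $\E\rho^4 < \infty$.

We briefly review what was known. For periodic holes, Conca \cite{C1, C2} showed that the limit velocity on the wall is constant and determined the order of the pressure drop. Periodic filters with thickness are studied in \cite{JM, BGM}, and the complementary geometry of small obstacles on a hyperplane in \cite{A}. Sperone \cite{Sp} allows non-periodic holes in a Navier--Stokes flow, but prescribes a fixed pressure drop. In that regime the flux vanishes and the sieve becomes a wall. Stokes flow past random obstacles in the bulk \cite{GH} is governed by capacities and by the exponent $N-2$. On the physical side, the cubic law for one circular hole is due to Sampson \cite{Sa}, and the reduction of flow through a plane wall to a scalar potential problem goes back to Roscoe \cite{R} and Hasimoto \cite{H}. Jensen, Valente and Stone \cite{JVS} discuss formally how the distribution of pore sizes affects the flow rate. To our knowledge there was no rigorous result on the flux distribution or the pressure drop for random holes.

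Our proofs start from Roscoe's observation, which we turn into an estimate that is uniform over all sets of holes (Theorem \ref{thm:reduction}). It replaces \eqref{eq:stokes} by the equation $(-\Delta)^{1/2}\tau = 1$ in $T_\eps$, with $\tau = 0$ on the wall. As in \cite{GHV, B1}, we then separate isolated holes from clusters. In those works the clusters are discarded by the subadditivity of capacity. The conductance $\int\tau$ is superadditive instead, and rare clusters can dominate it; see Remark \ref{rem:stationary}. We control them by a Hardy inequality and by showing that the wall keeps a positive density around each hole. For the Navier--Stokes equations the energy is unbounded as $\eps \to 0$. We use it only to control the velocity in the holes, and then obtain compactness on each side of the wall by a splitting in the spirit of \cite{MP}. Throughout, the wall is flat and has no thickness. We do not treat inertia for $a > 1$, and we do not claim that the fourth moment is necessary in Theorem \ref{thm:NS}.

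The paper is organized as follows. Section \ref{sec:prelim} collects facts on the half-Laplacian and on Stokes flow in a half-space. Section \ref{sec:main} states the results and derives Theorem \ref{thm:small} from two auxiliary theorems, which are proved in Sections \ref{sec:reduction} and \ref{sec:holes}. Sections \ref{sec:stationary} and \ref{sec:NS} contain the proofs of Theorems \ref{thm:stationary} and \ref{thm:NS}. The appendix contains a lemma on sums with infinite mean.

\section{Preliminaries} \label{sec:prelim}

Let $N \ge 2$ and $d := N - 1$. We identify $\Sigma := \{x_N = 0\}$ with $\R^d$. Balls $B(x, r)$ and $B_r := B(0, r)$ are balls of $\Sigma$, and $|A|$ is the $d$-dimensional measure of $A \subset \Sigma$. We write $\cP_s := e^{-s(-\Delta)^{1/2}}$ for the Poisson semigroup on $\Sigma$.

\subsection{The torsion function of the half-Laplacian}

For $\phi, \psi \in H^{1/2}(\Sigma)$ let
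\[
\cE(\phi, \psi) := \langle (-\Delta)^{1/2}\phi, \psi\rangle = \frac{c_d}{2}\int_\Sigma\int_\Sigma \frac{(\phi(x) - \phi(y))(\psi(x) - \psi(y))}{|x - y|^N}\,dx\,dy,
\]
and $\cE(\phi) := \cE(\phi, \phi)$. We write $\cE_A$ when both integrals are restricted to $A$. The trace of $\varphi \in H^1(\R^N)$ satisfies $\cE(\varphi) \le \|\nabla\varphi\|_{L^2}^2$.

For a bounded open set $T \subset \Sigma$, let $\cH_T$ be the space of $\phi \in H^{1/2}(\Sigma)$ that vanish a.e.\ outside $T$. Keeping only the pairs with one point outside $T$ gives the Hardy inequality
\begin{equation} \label{eq:hardy}
\cE(\phi) \ge \int_T k_T\phi^2 \quad \text{for } \phi \in \cH_T, \qquad k_T(x) := c_d\int_{\Sigma\setminus T}\frac{dy}{|x - y|^N}.
\end{equation}
Hence there is a unique $\tau_T \in \cH_T$ with $\cE(\tau_T, \phi) = \int\phi$ for all $\phi \in \cH_T$. It is the expected exit time of the Cauchy process, but we only use the variational definition. We call
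\[
S(T) := \int\tau_T = \cE(\tau_T)
\]
the \emph{conductance} of $T$. By scaling, $\tau_{rT} = r\tau_T(\cdot/r)$. By \cite{Ge}, $\tau_{B_r}$ is a constant multiple of $(r^2 - |x|^2)_+^{1/2}$, and
\[
S(B_r) = s_Nr^N, \qquad s_N = \frac{\pi^{d/2}\,\Gamma(d/2)}{2\,\Gamma(N/2)\,\Gamma(N/2 + 1)}, \qquad s_3 = \frac43.
\]

\begin{lemma} \label{lm:torsion}
Let $T \subset T'$ be bounded and open, and let $\tau := \tau_T$. Then
\begin{enumerate}[label=(\roman*)]
\item $0 \le \tau \le \tau_{T'}$; in particular $\tau$ is bounded,
\item $\|\phi\|_{L^1}^2 \le S(T)\cE(\phi)$ and $\|\phi\|_{L^2}^2 \le \|\tau\|_{L^\infty}\cE(\phi)$ for all $\phi \in \cH_T$,
\item $\int\tau^q \le \int_T k_T^{-q}$ for all $q \ge 1$,
\item $\tau \le \cP_s\tau + s$ for all $s > 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply the inequality $\cE(\phi_+) \le \cE(\phi, \phi_+)$ first to $\phi = -\tau$ and then to $\phi = \tau - \tau_{T'}$.

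(ii) The first bound follows from $\int|\phi| = \cE(\tau, |\phi|)$ and $\cE(|\phi|) \le \cE(\phi)$. The lowest eigenvalue $\Lambda$ of $\cE$ on $\cH_T$ has an eigenfunction $\phi_1 \ge 0$, and $\int\phi_1 = \cE(\tau, \phi_1) = \Lambda\int\tau\phi_1$. Hence $\Lambda\|\tau\|_{L^\infty} \ge 1$.

(iii) As in \eqref{eq:hardy}, $\int k_T\tau^{q+1} \le \cE(\tau, \tau^q) = \int\tau^q$. Now apply H\"older's inequality to $\tau^q = (k_T\tau^{q+1})^{q/(q+1)}k_T^{-q/(q+1)}$.

(iv) Let $0 \le \phi \in H^{1/2} \cap L^1$ and $\psi := (\phi - n\tau)_+$. Since $\phi - \psi \in \cH_T$, we have $\cE(\tau, \phi - \psi) \le \int\phi$. Moreover, $n\cE(\tau, \psi) \le \cE(\phi, \psi) - \cE(\psi) \le \cE(\phi)/4$. Letting $n \to \infty$ gives $\cE(\tau, \phi) \le \int\phi$. Therefore $\int(\tau - \cP_s\tau)\phi = \int_0^s\cE(\tau, \cP_r\phi)\,dr \le s\int\phi$.
\end{proof}

\subsection{Stokes flow in a half-space}

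For a compactly supported vector measure $\phi$ on $\Sigma$ and $x \notin \Sigma$, set
\begin{equation} \label{eq:kernel}
V[\phi](x) := \frac{2N}{|\mathbb{S}^{N-1}|}\int_\Sigma\frac{|x_N|\,(x - y)\otimes(x - y)}{|x - y|^{N+2}}\,d\phi(y).
\end{equation}
This is the classical solution of the homogeneous Stokes system in the two half-spaces with boundary values $\phi$; see \cite[Section IV.3]{Ga}. If $\phi \in H^{1/2}$, then $V[\phi] \in H^1_{\mathrm{loc}}(\R^N)$ and its trace is $\phi$. Comparing kernels gives
\begin{equation} \label{eq:poisson}
|V[\phi](\cdot, x_N)| \le N\cP_{|x_N|}|\phi|.
\end{equation}
The next lemma is Roscoe's observation \cite{R} in weak form.

\begin{lemma} \label{lm:roscoe}
Let $\phi \in H^{1/2}(\Sigma)$ be scalar with compact support. Then $V := V[\phi e_N]$ has a pressure $\Pi$ such that $\|\nabla V\|_{L^2}^2 + \|\Pi\|_{L^2}^2 \le C\cE(\phi)$ and
\[
\int_{\R^N}\nabla V : \nabla\varphi - \Pi\dv\varphi \,dx = 4\,\cE(\phi, \varphi_N) \quad \text{for all } \varphi \in H^1(\R^N; \R^N).
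\]
\end{lemma}

\begin{proof}
Let $h(\cdot, x_N) := \cP_{|x_N|}\phi$. Differentiating the Poisson kernel shows that $V = he_N - x_N\nabla h$. Off $\Sigma$ we have $\dv V = 0$ and $\Delta V = \nabla\Pi$ with $\Pi := -2\partial_Nh$. The bound follows from Plancherel's theorem. If $\phi$ is smooth, then at $x_N = 0^\pm$
\[
\partial_NV - \Pi e_N = \big(-\nabla'\phi,\ \mp2(-\Delta)^{1/2}\phi\big).
\]
Integrate by parts in the two half-spaces. The tangential boundary terms cancel and the normal ones add up. The general case follows by density.
\end{proof}

\section{Statement of the main results} \label{sec:main}

\subsection{Setting and notation}

Let $U \subset \R^N$ be a bounded Lipschitz domain such that $U^\pm := U \cap \{\pm x_N > 0\}$ are connected Lipschitz domains, and let $U^0 := U \cap \Sigma$. The window $W \subset \Sigma$ is open and convex, with $0 \in W$ and $\overline W \subset U^0$. We fix a compact neighborhood $K$ of $\overline W$ in $U^0$, and $\zeta \in C_c^\infty(U)$ with $\zeta = 1$ near $K$.

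The data are $f \in L^2(U; \R^N)$ and $g \in H^1(U; \R^N)$, where $g$ has zero trace on $U^0$ and
\[
F := \int_{U^+}\dv g = -\int_{U^-}\dv g \neq 0.
\]
For a nonempty open set $T \subset K$, let
\[
X_T := \{\varphi \in H_0^1(U; \R^N) : \varphi = 0 \text{ a.e. on } U^0 \setminus T\}.
\]
A weak solution of \eqref{eq:stokes} with holes $T$ is a pair $u \in g + X_T$, $p \in L^2(U)$ with $\dv u = 0$ and
\begin{equation} \label{eq:weak}
\int_U\nabla u : \nabla\varphi - p\dv\varphi \,dx = \int_U f\cdot\varphi\,dx \quad \text{for all } \varphi \in X_T.
\end{equation}
Since $T$ contains a ball, the divergence maps $X_T$ onto the $L^2$ functions of mean zero. So the solution exists and is unique up to a constant in $p$. It satisfies $\int_T u_N = F$. The \emph{pressure drop} is
\[
[p] := (p)_{U^-} - (p)_{U^+},
\]
where $(p)_A$ is the mean of $p$ over $A$.

We now describe the possible limits. Let $\mathcal{M}$ be the compact metrizable space of probability measures on $K$ with the weak topology. For $\sigma \in \mathcal{M}$ set $V_\sigma := V[F\sigma e_N]$. By \eqref{eq:kernel}, the map $\sigma \mapsto (1 - \zeta)V_\sigma$ is continuous from $\mathcal{M}$ to $H^1(U)$, and these fields vanish on $U^0$. We have $\int_{U^\pm}\dv((1 - \zeta)V_\sigma) = \pm F$, by the divergence theorem for smooth $\sigma$ and by continuity in general. Hence there is a unique $v_\sigma \in H^1(U)$ which solves the Stokes system with force $f$ in each of $U^\pm$ and satisfies $v_\sigma - g + (1 - \zeta)V_\sigma \in H_0^1(U^\pm)$. It depends continuously on $\sigma$. We define
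\[
u_\sigma := V_\sigma + v_\sigma.
\]
Thus $u_\sigma$ is the solution of the two decoupled problems
\begin{equation} \label{eq:limit}
\begin{cases}
-\Delta u + \nabla p = f, \quad \dv u = 0 & \text{in } U^\pm, \\
u = g & \text{on } \partial U \cap \partial U^\pm, \\
u = F\sigma e_N & \text{on } U^0.
\end{cases}
\end{equation}
The \emph{homogenized flow} is $u_{\bar\sigma}$, where $\bar\sigma := \chi_W/|W|$.

We fix an exponent $1 \le q < N/(N-1)$. Given holes $T_\eps$, we write $\tau_\eps := \tau_{T_\eps}$, $S_\eps := S(T_\eps)$ and $\sigma_\eps := \tau_\eps/S_\eps \in \mathcal{M}$. Finally, $\Phi = \{(y_j, \rho_j)\}$ denotes a Poisson process on $\Sigma$ of intensity $\lambda > 0$ with independent marks, each distributed as a random variable $\rho > 0$.

\subsection{Main results}

We begin with small holes. Let $a > 1$ and
\begin{equation} \label{eq:small_holes}
T_\eps := \bigcup_{\eps y_j \in W}B(\eps y_j, r_j), \qquad r_j := \eps^a\rho_j, \qquad Z_\eps := \sum_{\eps y_j \in W}r_j^N, \qquad \mu_\eps := \frac{1}{Z_\eps}\sum_{\eps y_j \in W}r_j^N\delta_{\eps y_j}.
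\end{equation}

\begin{theorem} \label{thm:small}
Assume $\E\rho^{(N-1)/a} < \infty$. Almost surely, $T_\eps \subset K$ for small $\eps$, and
\begin{equation} \label{eq:sampson}
\|u_\eps - u_{\mu_\eps}\|_{L^q(U)} \to 0, \qquad s_NZ_\eps[p_\eps] \to 4F.
\end{equation}
Moreover, the following holds.
\begin{enumerate}[label=(\roman*)]
\item If $\E\rho^N < \infty$, then almost surely
\[
u_\eps \to u_{\bar\sigma} \text{ in } L^q(U), \qquad \eps^{aN - d}[p_\eps] \to \frac{4F}{s_N\lambda|W|\,\E\rho^N}.
\]
\item If $\E\rho^N = \infty$, then almost surely each of the flows $u_{\delta_x}$, $x \in \overline W$, is a limit point of $(u_\eps)$ in $L^q(U)$. In particular, $(u_\eps)$ does not converge.
\item Let $\Pb(\rho > t)$ be regularly varying with index $-\alpha$, where $d/a < \alpha < N$. Choose $b_\eps$ with $\lambda|W|\eps^{-d}\,\Pb(\rho > b_\eps) \to 1$. Let $\Gamma_1 < \Gamma_2 < \dots$ be a Poisson process of rate one on $(0, \infty)$, and let $x_i$ be independent uniform points of $W$, independent of $(\Gamma_i)$. Then, in law on $L^q(U) \times \R$,
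\[
\big(u_\eps,\ (\eps^ab_\eps)^N[p_\eps]\big) \to \Big(u_\mu,\ \frac{4F}{s_NZ}\Big), \qquad Z := \sum_i\Gamma_i^{-N/\alpha}, \quad \mu := \frac1Z\sum_i\Gamma_i^{-N/\alpha}\delta_{x_i}.
\]
\end{enumerate}
\end{theorem}

The weights of $\mu$ have the Poisson--Dirichlet law with parameters $(\alpha/N, 0)$; see \cite{PY}. For $N = 3$, the second limit in \eqref{eq:sampson} reads $[p_\eps] \sim 3F/\sum r_j^3$.

Next, let $\cT \subset \Sigma$ be a random nonempty open set, with jointly measurable characteristic function, which is stationary and ergodic under the translations of $\mathbb{Z}^d$. Periodic sets are included. With $Q := [0, 1)^d$, define the local permeability and its mean by
\[
\tau_\cT := \sup_{R > 0}\tau_{\cT \cap B_R}, \qquad \kappa := \E\int_Q\tau_\cT \in (0, \infty].
\]

\begin{theorem} \label{thm:stationary}
Let $T_\eps := \eps\cT \cap W$. Almost surely, $\eps[p_\eps] \to 4F/(\kappa|W|)$, where the limit is $0$ if $\kappa = \infty$. If $\kappa < \infty$, then almost surely $u_\eps \to u_{\bar\sigma}$ in $L^q(U)$.

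For the Boolean model $\cT = \bigcup_jB(y_j, \rho_j)$, of any intensity, $\kappa < \infty$ if and only if $\E\rho^N < \infty$.
\end{theorem}

A weak solution of the Navier--Stokes problem is defined by adding the term $\int_U u\otimes u : \nabla\varphi = \int_U(u\cdot\nabla\varphi)\cdot u$ to the right-hand side of \eqref{eq:weak}. It need not be unique.

\begin{theorem} \label{thm:NS}
Let $N = 3$, let $\partial U^+$ and $\partial U^-$ be connected, and let $T_\eps := \eps\cT \cap W$. Assume $\E\int_Q\tau_\cT^2 < \infty$. For the Boolean model this is equivalent to $\E\rho^4 < \infty$. Then, almost surely, the Navier--Stokes problem has a weak solution for all small $\eps$, and every family $(u_\eps, p_\eps)$ of weak solutions satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\eps[p_\eps] \to 4F/(\kappa|W|)$ and $\|u_\eps - F\sigma_\eps e_3\|_{L^2(U^0)} \to 0$.
\item Every sequence $\eps_k \to 0$ has a subsequence along which $u_\eps$ converges in $L^3(U)$.
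\item Every such limit $u$ solves $-\Delta u + \dv(u\otimes u) + \nabla p = f$, $\dv u = 0$ in $U^\pm$ in the sense of distributions. It has the boundary values of the homogenized flow, in the sense that $u - u_{\bar\sigma} \in W_0^{1, 3/2}(U^\pm)$.
\end{enumerate}
\end{theorem}

The Stokes results rest on the following deterministic theorem, which makes no assumption on the holes.

\begin{theorem} \label{thm:reduction}
There is a constant $C = C(U, K, f, g)$ such that, for every nonempty open $T \subset K$, the solution of \eqref{eq:weak} satisfies, with $S := S(T)$ and $\sigma := \tau_T/S$,
\begin{equation} \label{eq:reduction}
\|u - u_\sigma\|_{H^1(U)} \le C, \qquad \|u - F\sigma e_N\|_{L^1(U^0)} + \big|S[p] - 4F\big| \le C\sqrt S.
\end{equation}
If $S_\eps \to 0$, then $\|u_\eps - u_{\sigma_\eps}\|_{H^1(U)} \to 0$. The map $\sigma \mapsto u_\sigma$ is continuous and injective from $\mathcal{M}$ to $L^q(U)$.
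\end{theorem}

The second ingredient states that small Poisson holes conduct independently, even when $\rho^N$ has infinite mean.

\begin{theorem} \label{thm:additive}
Let $T_\eps$ be given by \eqref{eq:small_holes} and assume $\E\rho^{d/a} < \infty$. Then, almost surely,
\[
\sum_{\eps y_j \in W}r_j^d \to 0, \qquad \frac{1}{Z_\eps}\Big\|\tau_\eps - \sum_{\eps y_j \in W}\tau_{B(\eps y_j, r_j)}\Big\|_{L^1(\Sigma)} \to 0.
\]
\end{theorem}

We prove these two theorems in Sections \ref{sec:reduction} and \ref{sec:holes}, and first deduce Theorem \ref{thm:small} from them.

\begin{proof}[Proof of Theorem \ref{thm:small}]
By Theorem \ref{thm:additive}, almost surely $\max r_j \to 0$, $Z_\eps \to 0$ and $S_\eps/(s_NZ_\eps) \to 1$. The function $\tau_{B(\eps y_j, r_j)}$ has mass $s_Nr_j^N$ and is supported within distance $r_j$ of $\eps y_j$. Hence $\sigma_\eps - \mu_\eps \rightharpoonup 0$. The map $\sigma \mapsto u_\sigma$ is uniformly continuous because $\mathcal{M}$ is compact, so Theorem \ref{thm:reduction} gives \eqref{eq:sampson}. It remains to study $\mu_\eps$ and $Z_\eps$.

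(i) By the strong law of large numbers, $\eps^d\sum_{\eps y_j \in W}\rho_j^N\delta_{\eps y_j} \rightharpoonup \lambda\E[\rho^N]\chi_W$ almost surely.

(ii) Number the points so that $t_j := \inf\{t > 0 : y_j \in tW\}$ is increasing. Then $\lambda|W|t_j^d/j \to 1$. The directions $y_j/t_j$ are independent and identically distributed with support $\partial W$, and they are independent of the marks. By Lemma \ref{lm:kesten} there are indices $n_1 < n_2 < \dots$, depending only on the marks, such that
\[
\rho_{n_k}^N \ge \frac k2\sum_{i \le kn_k,\ i \neq n_k}\rho_i^N.
\]
Almost surely, every point of $\partial W$ is a limit point of $y_{n_k}/t_{n_k}$. Let $s \in (0, 1]$ and $\eps_k := s/(t_{n_k} + 1)$. For large $k$, the set $W/\eps_k$ contains $y_{n_k}$ and at most $kn_k$ points in total. Hence $\mu_{\eps_k} - \delta_{sy_{n_k}/t_{n_k}} \rightharpoonup 0$. Since the set of limit points of $(\mu_\eps)$ is closed, it contains $\delta_x$ for all $x \in \overline W$. The flows $u_{\delta_x}$ are distinct by Theorem \ref{thm:reduction}.

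(iii) We use the classical series representation of stable laws \cite{LWZ}. For each $\theta > 0$, the points $(\eps y_j, \rho_j/b_\eps)$ in $W \times (\theta, \infty)$ form a Poisson process whose intensity converges to $\bar\sigma \otimes \alpha r^{-\alpha-1}dr$. This is the intensity of $\{(x_i, \Gamma_i^{-1/\alpha})\}$. By Karamata's theorem, the expected sum of $(\rho_j/b_\eps)^N$ over the points with $\eps y_j \in W$ and $\rho_j \le \theta b_\eps$ tends to $\alpha\theta^{N-\alpha}/(N - \alpha)$, which vanishes as $\theta \to 0$. Therefore $(\eps^ab_\eps)^{-N}Z_\eps\mu_\eps \to Z\mu$ in law. We conclude by \eqref{eq:sampson} and the continuous mapping theorem.
\end{proof}

\begin{remark} \label{rem:stationary}
In contrast with \cite{B1}, stationarity cannot replace independence in Theorem \ref{thm:small}, even for $\rho \equiv 1$. Let $\eps_n := 2^{-n}$. For each large $n$ take an independent Poisson process of intensity $n^2\eps_n^d$, and attach to each of its points a cubic grid of about $n^{-4}\eps_n^{-d}$ points with spacing $\eps_n^{a-1}/N$. The union of all grids is stationary with finite intensity. Almost surely, for large $n$, a grid of the $n$-th kind lies in $W/\eps_n$. At $\eps = \eps_n$ its holes cover a ball of radius $cn^{-4/d}\eps_n^{a-1}$. Thus $S_{\eps_n} \ge cn^{-4N/d}\eps_n^{aN-N}$, which is much larger than the order $\eps_n^{aN-d}$ found in (i).
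\end{remark}

\section{Reduction to a scalar problem} \label{sec:reduction}

Fix a nonempty open set $T \subset K$, and write $S := S(T) \le C$ and $\sigma := \tau_T/S$. Then $\cE(\sigma) = 1/S$. Let $\Pi$ be the pressure of $V_\sigma$ from Lemma \ref{lm:roscoe}, so that $\|\Pi\|_{L^2} \le CS^{-1/2}$. For $\varphi \in X_T$ we have
\[
4F\cE(\sigma, \varphi_N) = \frac{4F}{S}\int_\Sigma\varphi_N = \frac{4F}{S}\int_{U^-}\dv\varphi.
\]
Therefore
\begin{equation} \label{eq:exact}
\int_U\nabla V_\sigma : \nabla\varphi - \Big(\Pi + \frac{4F}{S}\chi_{U^-}\Big)\dv\varphi\,dx = 0 \quad \text{for all } \varphi \in X_T.
\end{equation}
In words, $V_\sigma$ is an exact Stokes flow through the sieve with pressure drop $4F/S$ at infinity.

\begin{lemma} \label{lm:pressure}
If $r \in L^2(U)$ and $|\int_Ur\dv\varphi| \le M\|\nabla\varphi\|_{L^2}$ for all $\varphi \in X_T$, then $|[r]| \le CMS^{-1/2}$.
\end{lemma}

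\begin{proof}
Since $H_0^1(U^\pm) \subset X_T$ and $U^\pm$ are Lipschitz domains, $\|r - (r)_{U^\pm}\|_{L^2(U^\pm)} \le CM$. The field $\varphi := \zeta V[\sigma e_N]$ belongs to $X_T$. It satisfies $\int_{U^\pm}\dv\varphi = \mp1$ and $\|\nabla\varphi\|_{L^2} \le CS^{-1/2}$. Hence $|[r] - \int_Ur\dv\varphi| \le CM\|\nabla\varphi\|_{L^2}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Writing $u_\sigma - g = \zeta V_\sigma + (v_\sigma - g + (1 - \zeta)V_\sigma)$, we see that $u_\sigma \in g + X_T$. So $w := u - u_\sigma$ is a divergence-free element of $X_T$. Testing \eqref{eq:weak} and \eqref{eq:exact} with $w$ gives
\begin{equation} \label{eq:energy}
\int_U|\nabla w|^2 = \int_Uf\cdot w - \nabla v_\sigma : \nabla w.
\end{equation}
The fields $v_\sigma$, $\sigma \in \mathcal{M}$, form a compact subset of $H^1(U)$. Hence $\|w\|_{H^1} \le C$. The trace of $w$ on $U^0$ is $u - F\sigma e_N$, so Lemma \ref{lm:torsion}(ii) gives the $L^1$ bound in \eqref{eq:reduction}. By \eqref{eq:weak} and \eqref{eq:exact}, the function $r := p - \Pi - 4FS^{-1}\chi_{U^-}$ satisfies the hypothesis of Lemma \ref{lm:pressure} with $M = C$. Thus
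\[
|[p] - 4F/S| \le |[r]| + |[\Pi]| \le CS^{-1/2}.
\]

Suppose $S_\eps \to 0$. Every weak $H^1$ limit point of $w_\eps = u_\eps - u_{\sigma_\eps}$ has zero trace on $U^0$. It therefore lies in $H_0^1(U^\pm)$, and it solves the homogeneous Stokes system there. So $w_\eps \rightharpoonup 0$. By \eqref{eq:energy} and the compactness of $\{v_\sigma\}$, the convergence is strong.

The kernel in \eqref{eq:kernel} is bounded by $C|x - y|^{1-N}$. Hence the fields $V_\sigma$ are bounded in $L^{q'}(U)$ for some $q' > q$. They depend continuously on $\sigma$ at each point off $\Sigma$, so $\sigma \mapsto u_\sigma$ is continuous into $L^q(U)$. Finally, if $u_\sigma = u_{\sigma'}$, then $V_\sigma - V_{\sigma'} = v_{\sigma'} - v_\sigma$ is in $H^1(U)$ with zero trace on $U^0$. Its last component at height $s$ tends to $F(\sigma - \sigma')$ in the sense of distributions as $s \to 0$. Hence $\sigma = \sigma'$.
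\end{proof}

\section{Analysis close to the perforations} \label{sec:holes}

This section contains the proof of Theorem \ref{thm:additive}. We first give a deterministic criterion for the conductances of a family of balls to add up, and then verify it almost surely.

\subsection{A deterministic criterion}

Consider finitely many balls $D_j = B(x_j, r_j)$. Put $T := \bigcup_jD_j$, $Z := \sum_jr_j^N$ and $LD_j := B(x_j, Lr_j)$.

\begin{definition}
Let $0 < \eta < 1$. The family is \emph{$\eta$-sparse} if
\begin{equation} \label{eq:sparse}
\sum_{j :\, |x_j - x| < 2\ell}\min\{r_j, \eta\ell\}^d \le \frac{\ell^d}{2} \quad \text{for all } x \in \Sigma,\ \ell > 0.
\end{equation}
For $L > 1$, the ball $D_j$ is \emph{$L$-isolated} if
\[
\sum_{i \neq j :\, |x_i - x_j| < L(r_i + r_j)}\min\{1, r_i/r_j\}^d < \frac1L.
\]
Otherwise it is an \emph{$L$-cluster} ball.
\end{definition}

An isolated ball may be overlapped by many much smaller ones. This must be allowed, since it happens to the largest holes when the tails are heavy.

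\begin{proposition} \label{pr:deterministic}
For all $\eta \in (0, 1)$ and $\theta > 0$ there is an integer $L$ with the following property. If the family is $\eta$-sparse, and the sum of $r_j^N$ over the $L$-cluster balls is at most $Z/L$, then
\[
\Big\|\tau_T - \sum_j\tau_{D_j}\Big\|_{L^1} \le \theta Z.
\]
\end{proposition}

\begin{proof}
Write $\tau := \tau_T$, $S := S(T)$ and $L_0 := 1 + 1/\eta$, and let $L \ge L_0 + 3$. Let $I$ be the set of indices of the $L$-isolated balls, and $G := \bigcup_{j \in I}D_j$. If $j \in I$ and $LD_i$ meets $LD_j$ for some $i \neq j$, then $r_i < r_j$. Consequently the balls $LD_j$, $j \in I$, are pairwise disjoint, and
\begin{equation} \label{eq:little}
|(T \setminus D_j) \cap LD_j| \le |D_j|/L \quad \text{for } j \in I.
\end{equation}

\emph{Step 1: the clusters.} For $x \in T$ let $R(x) := \max\{r_j : x \in L_0D_j\}$ and $\ell := R(x)/\eta$. A ball $D_j$ that meets $B(x, \ell)$ has $r_j \le \eta\ell$. Otherwise we would have $|x - x_j| < \ell + r_j < L_0r_j$ and $r_j > R(x)$, which is impossible. By \eqref{eq:sparse}, these balls cover at most half of $B(x, \ell)$. Hence $k_T(x) \ge c/\ell$, and so
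\[
\frac{1}{k_T} \le C_\eta\sum_jr_j\chi_{L_0D_j} \quad \text{in } T.
\]
We integrate over $T \setminus G$, using \eqref{eq:little} for $j \in I$ and the hypothesis for $j \notin I$. This gives $\int_{T \setminus G}k_T^{-1} \le C_\eta Z/L$. By \eqref{eq:hardy} and the Cauchy--Schwarz inequality,
\begin{equation} \label{eq:cluster}
\int_{T \setminus G}\tau \le (C_\eta Z/L)^{1/2}S^{1/2}.
\end{equation}

\emph{Step 2: the isolated balls.} Let $m_L$ be the supremum of $(\int_{B_1}\phi)^2$ over all $\phi \in H^{1/2}(B_L)$ with
\[
\cE_{B_L}(\phi) \le 1, \qquad |\{\phi \neq 0\} \setminus B_1| \le |B_1|/L.
\]
We claim that $\limsup_{L \to \infty}m_L \le s_N$. Let $\phi_L$ be admissible. It vanishes on a subset of $B_3$ of measure at least $|B_1|$. Hence $(\phi_L)$ is bounded in $H^{1/2}(B_R)$ for each $R$, and a subsequence converges in $L^2_{\mathrm{loc}}$ and a.e. The limit $\phi$ vanishes a.e.\ outside $B_1$, and $\cE(\phi) \le 1$ by Fatou's lemma. So $(\int\phi)^2 \le s_N$ by Lemma \ref{lm:torsion}(ii), which proves the claim.

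By \eqref{eq:little} and scaling, $(\int_{D_j}\tau)^2 \le m_Lr_j^N\cE_{LD_j}(\tau)$ for $j \in I$. The balls $LD_j$ are disjoint, so summing gives $\int_G\tau \le (m_LZ)^{1/2}S^{1/2}$. Together with \eqref{eq:cluster}, this yields
\begin{equation} \label{eq:upper}
S \le \big(m_L^{1/2} + (C_\eta/L)^{1/2}\big)^2Z.
\end{equation}

\emph{Step 3: conclusion.} The balls $D_j$, $j \in I$, are disjoint, so Lemma \ref{lm:torsion}(i) gives $\tau \ge \sum_{j \in I}\tau_{D_j}$. The right-hand side has integral at least $s_N(1 - 1/L)Z$. Therefore
\[
\Big\|\tau - \sum_j\tau_{D_j}\Big\|_{L^1} \le S - s_N(1 - 1/L)Z + s_NZ/L.
\]
By \eqref{eq:upper}, this is at most $\theta Z$ if $L$ is large enough.
\end{proof}

\subsection{Poisson holes}

Let $\nu := d/a < d$, $\eps_n := 2^{-n}$ and $W_n := W/\eps_n$. If $\eps_{n+1} < \eps \le \eps_n$, then $W_n \subset W/\eps \subset W_{n+1}$ by convexity. Define
\[
\psi(t) := t^\nu\,\E\min\{\rho/t, 1\}^d, \qquad A_n := \sum_{y_j \in W_{n+1}}\min\{\eps_n^a\rho_j, 1\}^d.
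\]
Since $0 < \nu < d$, summing two geometric series gives
\begin{equation} \label{eq:psi}
\sup_{t > 0}\sum_{n \in \mathbb{Z}}\psi(2^{an}t) \le C\,\E\rho^\nu < \infty.
\end{equation}
We have $\E A_n = C\psi(2^{an})$. Hence $\sum_n\E A_n < \infty$, and $A_n \to 0$ almost surely. This proves the first assertion of Theorem \ref{thm:additive}.

\begin{lemma} \label{lm:sparse}
There is $\eta = \eta(d, a) \in (0, 1)$ such that, almost surely, the family of balls in \eqref{eq:small_holes} is $\eta$-sparse for all small $\eps$.
\end{lemma}

\begin{proof}
Choose $\eta$ so small that $m := 2^{-N}\eta^{-d}$ satisfies $m(d - \nu) > d$. For $\ell > 1$, inequality \eqref{eq:sparse} holds as soon as $\sum r_j^d \le 1/2$.

Suppose that it fails for some $\ell \le 1$ and some $\eps \in (\eps_{n+1}, \eps_n]$. Let $h \in [\ell, 2\ell)$ be a power of two, so that $h \le 1$. The points $y_j$ involved form a subset of $W_{n+1}$ of diameter at most $8h/\eps_n$. Every such subset lies in a ball $D$ from a deterministic family of at most $Ch^{-d}$ balls of radius $Ch/\eps_n$. For this ball,
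\[
X_D := \sum_{y_j \in D}\min\{\rho_j/t, 1\}^d > m, \qquad t := \eta h\,2^{an}.
\]
The variable $X_D$ is a Poisson sum with terms in $[0, 1]$, and its mean is $M = C_\eta h^{d-\nu}\psi(t)$. Thus $\E e^{sX_D} \le \exp(M(e^s - 1))$ for $s \ge 0$, and Chernoff's bound gives $\Pb(X_D > m) \le (eM/m)^m$. By \eqref{eq:psi}, the sum of these probabilities over all $n$, $h$ and $D$ is at most
\[
C\sum_hh^{m(d - \nu) - d}\sum_n\psi(\eta h2^{an})^m < \infty.
\]
By the Borel--Cantelli lemma, only finitely many $n$ admit a failure.
\end{proof}

Since $\rho^N$ may have infinite mean, no law of large numbers is available for the clusters. We estimate their share of $Z_\eps$ directly.

\begin{lemma} \label{lm:cluster}
For each $L > 1$, almost surely, the sum of $r_j^N/Z_\eps$ over the $L$-cluster balls of \eqref{eq:small_holes} tends to $0$.
\end{lemma}

\begin{proof}
For $(y, r) \in \Sigma \times (0, \infty)$ set
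\[
\beta_n(y, r; \Phi) := \sum_{\substack{y_i \in W_{n+1} \\ |y_i - y| < L\eps_n^{a-1}(\rho_i + r)}}\min\{1, \rho_i/r\}^d, \qquad G_n(r; \Phi) := \frac{r^N}{r^N + \sum_{y_i \in W_n}\rho_i^N}.
\]
Let $\Phi_j$ be $\Phi$ with its $j$-th point removed, and let $\eps_{n+1} < \eps \le \eps_n$. If the $j$-th ball is an $L$-cluster ball, then $L\beta_n(y_j, \rho_j; \Phi_j) \ge 1$. Also $r_j^N/Z_\eps \le G_n(\rho_j; \Phi_j)$. So the sum in the statement is at most
\[
R_n := L\sum_{y_j \in W_{n+1}}\beta_n(y_j, \rho_j; \Phi_j)\,G_n(\rho_j; \Phi_j).
\]
Since $\min\{1, \rho_i/r\}(\rho_i + r) \le 2\rho_i$, we have for every $r$
\[
\int_{W_{n+1}}\beta_n(y, r; \Phi)\,dy \le \sum_{y_i \in W_{n+1}}\min\{C_L\eps_n^{(a-1)d}\rho_i^d,\ |W_{n+1}|\} \le C_L\eps_n^{-d}A_n.
\]
We now use the Mecke formula \cite[Theorem 4.1]{LP} three times, with $\rho$ independent of $\Phi$. First, it gives
\[
\E R_n \le C_L\lambda\eps_n^{-d}\,\E[A_nG_n(\rho; \Phi)].
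\]
Second, $A_n$ is a sum over the points of $\Phi$, and $G_n$ can only decrease when a point is added. Hence $\E[A_nG_n(\rho; \Phi)] \le \E A_n\,\E G_n(\rho; \Phi)$. Third,
\[
\lambda|W_n|\,\E G_n(\rho; \Phi) = \E\sum_{y_j \in W_n}\frac{\rho_j^N}{\sum_{y_i \in W_n}\rho_i^N} \le 1.
\]
Altogether $\E R_n \le C_L\E A_n$, which is summable. Thus $R_n \to 0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:additive}]
The first assertion was proved above. For the second, apply Proposition \ref{pr:deterministic} with $\theta = 1/k$, $k \in \mathbb{N}$. By Lemmas \ref{lm:sparse} and \ref{lm:cluster}, its hypotheses hold almost surely for all small $\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm:stationary}} \label{sec:stationary}

We first note that $\tau_T$ depends measurably on $T \subset B_R$. Indeed, it is the $L^2$ limit as $n \to \infty$ of the minimizers of $\cE(\phi) + n\int_{\Sigma \setminus T}\phi^2 - 2\int_T\phi$, and these depend continuously on $\chi_T \in L^1$.

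\begin{proposition} \label{pr:ergodic}
Let $T_\eps = \eps\cT \cap W$. Almost surely, $S_\eps/\eps \to \kappa|W|$. If $\kappa < \infty$, then almost surely $\sigma_\eps \rightharpoonup \bar\sigma$.
\end{proposition}

\begin{proof}
For $z \in \mathbb{Z}^d$ let
\[
Y_z^R := \int_{z + Q}\tau_{\cT \cap B(z, R)}, \qquad Y_z := \int_{z + Q}\tau_\cT.
\]
By Lemma \ref{lm:torsion}(i), $Y_z^R$ is bounded for each $R$ and increases to $Y_z$ as $R \to \infty$. Both fields are stationary and ergodic. By scaling, $\tau_\eps(\eps x) = \eps\tau_{\cT \cap (W/\eps)}(x)$. Hence the integral of $\tau_\eps/\eps$ over $\eps(z + Q)$ is at most $\eps^dY_z$. It is at least $\eps^dY_z^R$ if $\eps B(z, R) \subset W$.

Let $D$ be a rectangle with rational corners. If $\overline D \subset W$, the ergodic theorem gives
\[
\liminf_{\eps \to 0}\frac1\eps\int_D\tau_\eps \ge |D|\sup_{R \in \mathbb{N}}\E Y_0^R = \kappa|D| \quad \text{almost surely}.
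\]
This settles the case $\kappa = \infty$. If $\kappa < \infty$, the ergodic theorem also gives $\limsup\eps^{-1}\int_D\tau_\eps \le \kappa|D|$ for every $D$. Since $\tau_\eps = 0$ outside $W$ and $|\partial W| = 0$, it follows that $\tau_\eps/\eps \rightharpoonup \kappa\chi_W$ as measures.
\end{proof}

\begin{proposition} \label{pr:boolean}
Let $\cT = \bigcup_jB(y_j, \rho_j)$ and $1 \le m \le d$. Then $\E\int_Q\tau_\cT^m < \infty$ if and only if $\E\rho^{d+m} < \infty$.
\end{proposition}

\begin{proof}
Put $\pi(\ell) := \E[\rho^d; \rho > \ell]$. The condition $\E\rho^{d+m} < \infty$ is equivalent to $\int_1^\infty\pi(\ell)\ell^{m-1}d\ell < \infty$.

\emph{Necessity.} On $B(y_j, \rho_j/2)$ we have $\tau_\cT \ge c\rho_j$. A given point lies in such a ball with $\rho_j > \ell$ with probability $1 - e^{-c\lambda\pi(\ell)}$. So $\E\int_Q\tau_\cT^m < \infty$ implies that $(1 - e^{-c\lambda\pi(\ell)})\ell^{m-1}$ is integrable. Since $\pi$ is either identically infinite or decreases to $0$, the moment condition follows.

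\emph{Sufficiency.} Let $v := \exp(-\lambda|B_1|\E\rho^d) > 0$. For $\ell \ge 1$, let $\cT_\ell$ be the union of the balls with $\rho_j \le \ell$, and set
\[
J_\pm := |B(\pm2\ell e_1, \ell) \setminus \cT_\ell|.
\]
These two variables are independent, because they depend on centers in disjoint sets. Also $\E J_\pm \ge v|B_\ell|$. The covariance of the events $\{x \notin \cT_\ell\}$ and $\{x' \notin \cT_\ell\}$ equals $\Pb(x, x' \notin \cT_\ell)(1 - e^{-\gamma}) \le \gamma$, where
\[
\gamma := \lambda\,\E\big[|B(x, \rho) \cap B(x', \rho)|;\ \rho \le \ell\big].
\]
Integrating in $x$ and $x'$ gives $\operatorname{Var}J_\pm \le C\ell^d\,\E[\rho^{2d}; \rho \le \ell] \le C\ell^{2d - m}$. By Chebyshev's inequality and independence, both $J_+$ and $J_-$ are smaller than $v|B_\ell|/2$ with probability at most $C\ell^{-2m}$. A ball with $\rho_j > \ell$ meets $B_{3\ell}$ with probability at most $C\pi(\ell)$. Outside these two events, $k_\cT(0) \ge c/\ell$. Therefore
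\[
\Pb(k_\cT(0) < c/\ell) \le C\ell^{-2m} + C\pi(\ell),
\]
and so $\E k_\cT(0)^{-m} < \infty$.

For $R' > R > \sqrt d$, Lemma \ref{lm:torsion}(i), (iii) and the inequality $k_{\cT \cap B_{R'}} \ge k_\cT$ give
\[
\sum_{z \in \mathbb{Z}^d \cap B_{R' - R}}\int_{z + Q}\tau_{\cT \cap B(z, R)}^m \le \int\tau_{\cT \cap B_{R'}}^m \le \int_{B_{R'}}k_\cT^{-m}.
\]
Take expectations, divide by $|B_{R'}|$, and let $R' \to \infty$ and then $R \to \infty$. This yields $\E\int_Q\tau_\cT^m \le \E k_\cT(0)^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
If $\kappa < \infty$, combine Proposition \ref{pr:ergodic} with Theorem \ref{thm:reduction}. If $\kappa = \infty$, then \eqref{eq:reduction} gives $\eps|[p_\eps]| \le C\eps/S_\eps \to 0$. The last assertion is Proposition \ref{pr:boolean} with $m = 1$.
\end{proof}

\section{Proof of Theorem \ref{thm:NS}} \label{sec:NS}

Let $N = 3$. The assertion on the Boolean model is Proposition \ref{pr:boolean} with $m = 2$. Almost surely,
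\begin{equation} \label{eq:H}
S_\eps \to 0, \qquad \sigma_\eps \rightharpoonup \bar\sigma, \qquad \lim_{M \to \infty}\limsup_{\eps \to 0}\int_{\{\sigma_\eps > M\}}\sigma_\eps^2 = 0.
\end{equation}
The first two statements come from Proposition \ref{pr:ergodic}. The third follows from $\sigma_\eps \le (\eps/S_\eps)\tau_\cT(\cdot/\eps)\chi_W$ and the ergodic theorem, applied to $\int_{z + Q}\tau_\cT^2\chi_{\{\tau_\cT > M\}}$ for $M \in \mathbb{N}$. We fix a realization for which \eqref{eq:H} holds and $S_\eps/\eps \to \kappa|W|$. No other property of the holes is used. We write $\|\cdot\|_s$ for the norm of $L^s$.

We need two classical facts on a bounded Lipschitz domain $D \subset \R^3$ with connected boundary.
\begin{itemize}
\item \emph{Hopf's extension} \cite[Lemma IV.2.3]{GR}. Let $v \in H^1(D)$ be divergence-free and $\theta > 0$. There is a divergence-free $H \in v + H_0^1(D)$ such that $|\int_D(w\cdot\nabla w)\cdot H| \le \theta\|\nabla w\|_2^2$ for all divergence-free $w \in H_0^1(D)$.
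\item \emph{The estimate of Brown and Shen} \cite{BS}. For $\Xi \in L^{3/2}(D; \R^{3\times3})$ there is a unique divergence-free $\mathcal{G}\Xi \in W_0^{1, 3/2}(D)$ with $\int\nabla\mathcal{G}\Xi : \nabla\varphi = \int\Xi : \nabla\varphi$ for all divergence-free $\varphi \in C_c^\infty(D)$, and $\|\nabla\mathcal{G}\Xi\|_{3/2} \le C\|\Xi\|_{3/2}$.
\end{itemize}
By Sobolev's inequality, $\|\mathcal{G}\Xi\|_3 \le C\|\Xi\|_{3/2}$. If $\Xi \in L^2$, then $\mathcal{G}\Xi$ is the energy solution, so $\|\mathcal{G}\Xi\|_{H^1} \le C\|\Xi\|_2$.

\subsection{Estimates for the Stokes flow}

The Poisson integral $\cP_s|\phi|$ is bounded both by a multiple of the maximal function $\phi^*$ and by $C\|\phi\|_2/s$. Hence $\int_0^\infty(\cP_s|\phi|)^3ds \le C\|\phi\|_2(\phi^*)^2$, and \eqref{eq:poisson} gives
\begin{equation} \label{eq:L3}
\|V[\phi]\|_{L^3(\R^3)} \le C\|\phi\|_{L^2(\Sigma)}.
\end{equation}
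Let $\phi \in H^{1/2}(\Sigma; \R^3)$ be supported in $K$, with $\int\phi_3 = 0$. Denote by $\mathcal{R}\phi$ the solution of the homogeneous Stokes system in $U^\pm$ with $\mathcal{R}\phi - \zeta V[\phi] \in H_0^1(U^\pm)$. Then $\|\mathcal{R}\phi - V[\phi]\|_{H^1(U)} \le C\|\phi\|_1$, so that
\begin{equation} \label{eq:R}
\|\mathcal{R}\phi\|_{L^3(U)} \le C\|\phi\|_{L^2(\Sigma)}.
\end{equation}
In the same way, $\|u_\sigma - u_{\sigma'}\|_3 \le C\|\sigma - \sigma'\|_2$ for $\sigma, \sigma' \in \mathcal{M} \cap L^2$.

\begin{lemma} \label{lm:reynolds}
Let $t_\eps := \|\tau_\eps\|_\infty$. Then $u_{\sigma_\eps} \to u_{\bar\sigma}$ in $L^3(U)$, $t_\eps \to 0$ and $t_\eps^2/S_\eps \to 0$. Moreover, $\|V_{\sigma_\eps}\|_4^4 \le Ct_\eps/S_\eps$ for small $\eps$.
\end{lemma}

The quantity $t_\eps^2/S_\eps$ plays the role of the Reynolds number of the largest hole.

\begin{proof}
Split $\sigma_\eps$ at height $M$. By \eqref{eq:poisson}, \eqref{eq:L3} and \eqref{eq:H}, the field $V_{\sigma_\eps}$ is the sum of a part bounded by $CM$ and a part whose $L^3$ norm is arbitrarily small for large $M$ and small $\eps$. It converges pointwise off $\Sigma$, hence in $L^3(U)$. Also $v_{\sigma_\eps} \to v_{\bar\sigma}$ in $H^1$. This proves the first claim.

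Lemma \ref{lm:torsion}(iv) with $s = t_\eps/2$ gives, for every $M \ge 0$,
\[
\frac{t_\eps}{2} \le \|\cP_{t_\eps/2}\tau_\eps\|_\infty \le S_\eps\Big(M + \frac{C}{t_\eps}\|\sigma_\eps\chi_{\{\sigma_\eps > M\}}\|_2\Big).
\]
Taking $M = 0$ shows that $t_\eps^2 \le CS_\eps \to 0$. Then letting $\eps \to 0$ and $M \to \infty$ shows that $t_\eps^2/S_\eps \to 0$. Finally, $\|V_{\sigma_\eps}\|_4^4 \le \|V_{\sigma_\eps}\|_\infty\|V_{\sigma_\eps}\|_3^3 \le C\|\sigma_\eps\|_\infty$ by \eqref{eq:poisson} and \eqref{eq:L3}.
\end{proof}

\subsection{The velocity in the holes}

Let $\theta > 0$ be small. Choose a probability density $\tilde\sigma \in C_c^\infty(W)$ so close to $\bar\sigma$ in $L^2$ that
\[
A_\eps := u_{\sigma_\eps} - u_{\tilde\sigma} \quad \text{satisfies} \quad \|A_\eps\|_3 \le \theta \quad \text{for small } \eps.
\]
Let $H \in H^1(U)$ be Hopf's extension of $u_{\tilde\sigma}$ in each of $U^\pm$, with parameter $\theta$. Then $A_\eps + H$ is a divergence-free element of $g + X_{T_\eps}$. Its trace on $U^0$ is $F\sigma_\eps e_3$, and $A_\eps + H - V_{\sigma_\eps}$ is bounded in $H^1(U)$.

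\begin{lemma} \label{lm:trace}
Fix $\theta$ small enough. For small $\eps$ weak solutions exist, and for each of them $w_\eps := u_\eps - A_\eps - H$ satisfies
\begin{equation} \label{eq:NSenergy}
\|\nabla w_\eps\|_2^2 \le C(1 + t_\eps/S_\eps).
\end{equation}
The trace $\phi_\eps := u_\eps|_{U^0} - F\sigma_\eps e_3$ tends to $0$ in $L^2(U^0)$.
\end{lemma}

\begin{proof}
We claim that, for small $\eps$,
\begin{equation} \label{eq:hopf}
\Big|\int_U(w\cdot\nabla w)\cdot H\Big| \le 2\theta\|\nabla w\|_2^2 \quad \text{for all divergence-free } w \in X_{T_\eps}.
\end{equation}
Otherwise there are counterexamples with $\|\nabla w\|_2 = 1$ along a sequence $\eps \to 0$. A subsequence converges weakly in $H^1$ and strongly in $L^3$. By Lemma \ref{lm:torsion}(ii), the limit has zero trace on $U^0$. The integrals converge because $H \in L^6$, and this contradicts the choice of $H$.

Test the equation with $w_\eps$, which is divergence-free and lies in $X_{T_\eps}$. By \eqref{eq:exact}, $\int\nabla V_{\sigma_\eps} : \nabla w_\eps = 0$. Also $\int(u_\eps\cdot\nabla w_\eps)\cdot w_\eps = 0$. Therefore
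\[
\|\nabla w_\eps\|_2^2 \le C\|\nabla w_\eps\|_2 + \Big|\int_U(w_\eps\cdot\nabla w_\eps)\cdot(A_\eps + H)\Big| + \|A_\eps + H\|_4^2\|\nabla w_\eps\|_2.
\]
By \eqref{eq:hopf} and Sobolev's inequality, the middle term is at most $C_U\theta\|\nabla w_\eps\|_2^2$, with $C_U$ depending only on $U$. It can be absorbed. Lemma \ref{lm:reynolds} gives
\begin{equation} \label{eq:L4}
\|A_\eps + H\|_4^4 \le C(1 + t_\eps/S_\eps),
\end{equation}
and \eqref{eq:NSenergy} follows. The same bound holds when the convective term is multiplied by a factor in $[0, 1]$. So the Leray--Schauder theorem gives existence.

Finally, $\phi_\eps$ is the trace of $w_\eps$. By Lemmas \ref{lm:torsion}(ii) and \ref{lm:reynolds},
\[
\|\phi_\eps\|_2^2 \le t_\eps\|\nabla w_\eps\|_2^2 \le C(t_\eps + t_\eps^2/S_\eps) \to 0. \qedhere
\]
\end{proof}

\subsection{Compactness and passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:NS}]
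\emph{Step 1: compactness.} Let $D$ be one of $U^\pm$. Let $\theta$ be arbitrarily small, with $A_\eps$ and $H$ as above. The trace $\phi_\eps$ does not depend on $\theta$, and its third component has zero mean. By \eqref{eq:R} and Lemma \ref{lm:trace}, the Stokes flow $A'_\eps := A_\eps + \mathcal{R}\phi_\eps$ satisfies $\|A'_\eps\|_3 \le 2\theta$ for small $\eps$. Moreover, $u_\eps - A'_\eps - H \in H_0^1(D)$.

For small $\theta$, the map $z \mapsto A'_\eps + \mathcal{G}(z\otimes z)$ is a contraction of the ball of radius $4\theta$ in $L^3(D)$. Its iterates, starting from $0$, are bounded in $H^1(D)$ for fixed $\eps$, because
\[
\|\mathcal{G}(z\otimes z)\|_{H^1} \le C\|z\|_3\|z\|_6 \le C\theta\|z\|_{H^1}.
\]
So the fixed point $z_\eps$ belongs to $A'_\eps + H_0^1(D)$ and satisfies $\|z_\eps\|_3 \le 4\theta$. It solves the Navier--Stokes equations in $D$ with zero force.

The field $e_\eps := u_\eps - z_\eps - H \in H_0^1(D)$ is divergence-free. Subtract the equations for $u_\eps$ and $z_\eps$ and test with $e_\eps$. The term $z_\eps\otimes z_\eps$ cancels, and we find
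\begin{multline*}
\int_D|\nabla e_\eps|^2 = \int_Df\cdot e_\eps - \nabla H : \nabla e_\eps + \int_D(e_\eps\cdot\nabla e_\eps)\cdot(z_\eps + H) \\
+ \int_D(z_\eps\otimes H + H\otimes z_\eps + H\otimes H) : \nabla e_\eps.
\end{multline*}
The cubic term is at most $C_U\theta\|\nabla e_\eps\|_2^2$. The tensor in the last integral is bounded in $L^2$, since $H \in L^6$. Hence $\|e_\eps\|_{H^1} \le C_\theta$.

Thus, for every small $\theta$ and all $\eps \le \eps_0(\theta)$, the field $u_\eps$ lies within $L^3(D)$-distance $4\theta$ of a fixed bounded subset of $H^1(D)$. Such a subset is precompact in $L^3(D)$. This proves (ii).

\emph{Step 2: the limit equation.} By uniqueness for the Stokes problem in $D$,
\[
u_\eps = u_{\sigma_\eps} + \mathcal{R}\phi_\eps + \mathcal{G}(u_\eps\otimes u_\eps).
\]
If $u_\eps \to u$ in $L^3$ along a sequence, then Lemmas \ref{lm:reynolds} and \ref{lm:trace} give $u = u_{\bar\sigma} + \mathcal{G}(u\otimes u)$. This is (iii).

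\emph{Step 3: the pressure.} Fix $\theta$. By Step 1, $w_\eps$ is bounded in $L^3$ for small $\eps$, so $\|w_\eps\|_4^2 \le \|w_\eps\|_3\|w_\eps\|_6 \le C\|\nabla w_\eps\|_2$. With \eqref{eq:NSenergy} and \eqref{eq:L4}, we get
\[
1 + \|\nabla(u_\eps - V_{\sigma_\eps})\|_2 + \|u_\eps\|_4^2 \le C(1 + t_\eps/S_\eps)^{1/2}.
\]
Let $\Pi_\eps$ be the pressure of $V_{\sigma_\eps}$. By \eqref{eq:exact}, Lemma \ref{lm:pressure} applies to $p_\eps - \Pi_\eps - 4FS_\eps^{-1}\chi_{U^-}$ with $M = C(1 + t_\eps/S_\eps)^{1/2}$. Since $|[\Pi_\eps]| \le CS_\eps^{-1/2}$, we conclude that
\[
|S_\eps[p_\eps] - 4F| \le C(S_\eps + t_\eps)^{1/2} \to 0.
\]
Together with $S_\eps/\eps \to \kappa|W|$ and Lemma \ref{lm:trace}, this proves (i).
\end{proof}

\section{Appendix}

The following lemma is a variant of a result of Kesten \cite{K} on sums with infinite mean.

\begin{lemma} \label{lm:kesten}
Let $X, X_1, X_2, \dots$ be independent, identically distributed and positive, with $\E X = \infty$. Almost surely, for every integer $k \ge 2$,
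\[
\limsup_{n \to \infty}\frac{X_n}{\sum_{i \le kn,\ i \neq n}X_i} \ge k.
\]
\end{lemma}

\begin{proof}
Let $m(x) := \E\min\{X, x\}$. Both $m(x)$ and $x/m(x)$ are continuous, nondecreasing and unbounded, and $x/m(x) \to 1$ as $x \to 0$. The variables $\min\{X, x\}/m(x)$ have mean one, are bounded by $X/m(X)$, and tend to $0$ as $x \to \infty$. By dominated convergence, we must have $\E[X/m(X)] = \infty$.

Choose $b_n$ with $b_n/m(b_n) = 2kn$. The number of $n$ with $kb_n < X$ is at least $X/(2k^2m(X)) - 1$. Hence the independent events $E_n := \{X_n > kb_n\}$ satisfy $\sum_n\Pb(E_n) = \infty$. The event
\[
E'_n := \Big\{\sum_{i \le kn,\ i \neq n}X_i < b_n\Big\}
\]
is independent of $E_n$. By Markov's inequality for the truncated sum, its complement has probability at most $kn\,m(b_n)/b_n = 1/2$. So $G_n := E_n \cap E'_n$ satisfies $\Pb(G_n) \ge \Pb(E_n)/2$, and $\Pb(G_n \cap G_l) \le 4\Pb(G_n)\Pb(G_l)$ for $n \neq l$. By the Kochen--Stone lemma \cite{KS}, infinitely many $G_n$ occur with probability at least $1/4$. The event in the statement is invariant under finite permutations of the $X_i$, so it has probability one by the Hewitt--Savage law.
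\end{proof}

\end{document}
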